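# Phases of stochastic Loewner evolution driven by a general Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jumps in the forcing make the trace of stochastic Loewner evolution (SLE) branch. For a Brownian motion of strength $\kappa$ plus a symmetric $\alpha$-stable process, the growth is known to change phase at $\kappa=4$ and at $\alpha=1$. We determine the phase diagram for every Lévy forcing with $\kappa>0$, with no symmetry, moment or regularity assumption, and find the law of the swallowing time of a boundary point exactly. The phases are decided by the recurrence of the forcing and by two integrals of a scale-dependent diffusion constant. At $\kappa=4$, sufficiently frequent small jumps make the hull swallow whole regions, which disproves a conjecture of Guan and Winkel. A further transition occurs when the total variance of the forcing passes through four. For stable jumps with $\alpha\ge1$ and $\kappa>4$, we prove that the hulls exhaust the half plane.

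## 1. Introduction

Interfaces in critical two-dimensional lattice models are described by SLE, the Loewner evolution forced by a Brownian motion $\sqrt\kappa B(t)$ [1, 2]. Branching structures require a forcing with jumps. Rushkin, Oikonomou, Kadanoff and Gruzberg [3] added a symmetric $\alpha$-stable process and found four phases. The hull consists of "trees" for $\kappa\le4$ and of "bushes", which swallow points, for $\kappa>4$. These are isolated for $\alpha<1$ and form a "forest" for $\alpha\ge1$.

Guan and Winkel [4] proved the statements on swallowing in this model, including interior points and the case $\kappa=0$. They also treated truncated stable processes with compound Poisson jumps added, and took this as evidence that recurrence of the forcing drives the second transition. They conjectured that the hull is a tree for every Lévy forcing with $\kappa\le4$ (their Conjecture 1(i)). They also expected the hulls to exhaust the half plane when $\kappa>4$ and $\alpha\ge1$, and proved this up to a set of zero area. Later work concerns large-scale growth [5] and the existence and regularity of the trace [6, 7, 8, 9]. Peltola and Schreuder [8] treat general Lévy forcing, but to our knowledge its phases have not been determined.

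In this paper we find the phases for every Lévy forcing with $\kappa>0$. We show that recurrence does decide whether swallowing is certain, that the tree conjecture fails at $\kappa=4$, and that the expected exhaustion holds.

Our starting point is the observation of [3] that the zero mode equation has first order in Fourier space. We apply it to the resolvent, with a complex exponent, in the whole half plane. Similar reductions are known for Ornstein–Uhlenbeck and branching processes [10, 11]. Our integral tests are analogs of Feller's test for diffusions and of Lamperti's criteria [12, 13]. Treating small jumps as a perturbation of a Brownian supermartingale is an idea used in [7, 8].

Section 2 defines the problem. Section 3 decides when swallowing occurs and gives the law of the swallowing time. Section 4 treats large distances and lists the phases. Four estimates are proved in the Appendix. Statements about paths hold almost surely, and $\langle\cdot\rangle$ denotes the average. The constants $C,c>0$ may change from line to line, and $\asymp$ means that a ratio lies between two such constants.

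## 2. Description of problem

### 2.1. Loewner evolution

Let $H$ be the upper half plane and $z=x+iy\in\overline H\setminus\{0\}$. The shifted Loewner map obeys

$$dh_t=\frac{2\,dt}{h_t}-d\xi(t),\qquad h_0=z. \tag{1}$$

The solution exists up to the swallowing time $\tau(z)=\sup\{t:\inf_{u\le t}|h_u|>0\}$. The hull is the compact set $K_t=\{z:\tau(z)\le t\}$, where $\tau(0)=0$, and $h_t$ maps $H\setminus K_t$ conformally onto $H$. The height $Y_t=\operatorname{Im}h_t$ satisfies

$$\partial_tY_t=-\frac{2Y_t}{|h_t|^2},\qquad\text{so that}\qquad \int_0^\tau\frac{Y_t\,dt}{|h_t|^2}\le\frac y2. \tag{2}$$

As in [3], the phases are distinguished by the probabilities of swallowing and, for real points, of near-touching:

$$p(z)=P(\tau<\infty),\qquad \tilde p(x)=P\Big(\inf_{t<\tau}|h_t|=0\Big). \tag{3}$$

### 2.2. The forcing

The forcing is any Lévy process with a Brownian part. Thus $\langle e^{-ik\xi(t)}\rangle=e^{-t\psi(k)}$, where

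$$\psi(k)=\frac\kappa2k^2+ibk+\int\big(1-e^{-ikv}-ikv1_{|v|\le1}\big)\nu(dv), \tag{4}$$

with $\kappa>0$, $b$ real and $\int\min(1,v^2)\,\nu(dv)<\infty$. We have $\operatorname{Re}\psi\ge\kappa k^2/2$ everywhere, and $\psi\sim\kappa k^2/2$ at infinity.

We use two classical results. Put $R_q=\operatorname{Re}\,(q+\psi)^{-1}$. By the Chung–Fuchs criterion [14, Theorem 37.5], for any $\delta>0$,

$$\lim_{q\downarrow0}\int_0^\delta R_q\,dk=\infty\ \text{ if $\xi$ is recurrent},\qquad \limsup_{q\downarrow0}\int_0^\delta R_q\,dk<\infty\ \text{ if $\xi$ is transient}. \tag{5}$$

If $m=\langle\xi(1)\rangle$ is finite, recurrence means $m=0$.

The second result is the renewal theorem [15, Section XI.9]. The mean time that a transient $\xi$ spends in $[x,x+1]$ is bounded in $x$. It tends to zero as $x\to-\infty$ if $m>0$, and as $x\to\pm\infty$ if $\langle|\xi(1)|\rangle=\infty$.

We also need three elementary properties of Eq. (1).

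**(a) If $\tau<\infty$, then $h_t\to0$ as $t\uparrow\tau$.** The drift is bounded away from the origin and $\xi$ has left limits. So the only alternative is a jump landing exactly on zero, which requires real $z$. Since $\kappa>0$, the occupation time formula shows that $h$ spends no time in the countable set of atoms of $\nu$. The mean number of such jumps, $\langle\int_0^\tau\nu(\{h_t\})dt\rangle$, therefore vanishes. In particular, the first time $T_\epsilon$ with $|h|\le\epsilon$ precedes a finite $\tau$ and increases to it as $\epsilon\to0$.

**(b) The process can be steered.** Since $\kappa>0$, the forcing follows any continuous path from zero, to any accuracy on a finite time interval, with positive probability. Hence a point of $H$ can be led close to zero, or far to either side. A real point can be led into any interval of its own half line. If $\xi$ has positive jumps, a positive point can also be led to the negative half line. These probabilities are bounded below on compact sets of starting points.

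**(c) A real trajectory cannot escape too fast.** If $|x|\le M$ and $M\ge1$, then $|h_t|\le M+2+2\sup_{[0,1]}|\xi|$ for $t<\min(1,\tau)$. This follows by integrating Eq. (1) from the last visit to $[-M,M]$.

Suppose a real trajectory returns to a bounded set at arbitrarily late times. By the conditional Borel–Cantelli lemma, (b) gives $\liminf|h_t|=0$, and (c) shows that it spends infinite time in some bounded set.

### 2.3. Scales

At distance $r$, jumps shorter than $r$ act as extra diffusion. We therefore define

$$\kappa(r)=\kappa+\int_{|v|\le r}v^2\nu(dv),\qquad s(r)=\exp\Big(-\int_1^r\frac{4\,du}{u\,\kappa(u)}\Big), \tag{6}$$

$$I_0=\int_0^1s(r)\,dr,\qquad I_\infty=\int_1^\infty s(r)\,dr. \tag{7}$$

The function $\kappa(r)$ increases from $\kappa$ to the variance $\sigma^2\le\infty$ of $\xi(1)$. The integral $I_0$ is finite for $\kappa>4$ and infinite for $\kappa<4$. The integral $I_\infty$ is finite for $\sigma^2<4$ and infinite for $\sigma^2>4$. At the value four, each can be finite or infinite. If $I_0<\infty$, then $\sigma^2>4$ and so $I_\infty=\infty$.

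## 3. Analysis of short-distance behavior

We show in this section that $p>0$ everywhere if $I_0<\infty$, and that $p=0$ everywhere otherwise.

### 3.1. Using Dynkin's formula

The generator of $h$ is $A=A_B+A_L$, where

$$A_B=\frac{2x\partial_x-2y\partial_y}{|z|^2}+\frac\kappa2\partial_x^2,\qquad A_Lf=-b\,\partial_xf+\int\big[f(z-v)-f(z)+v1_{|v|\le1}\partial_xf\big]\nu(dv). \tag{8}$$

Thus $Ae^{ikz}=(2ik/z-\psi)e^{ikz}$. Let $F$ be locally integrable on $[0,\infty)$ with at most polynomial growth. For $z\in H$, an integration by parts gives

$$(q-A)\int_0^\infty e^{ikz}F\,dk=\int_0^\infty e^{ikz}\Big[(q+\psi)F(k)-\int_0^k2uF(u)\,du\Big]dk. \tag{9}$$

For $q>0$ define

$$E_q(k)=\exp\int_0^k\frac{2u\,du}{q+\psi(u)},\qquad F_q=\frac{E_q}{q+\psi}. \tag{10}$$

Differentiation shows that the bracket in Eq. (9) equals a prescribed smooth function $\rho(k)$ if

$$F(k)=F_q(k)\Big[\rho(0)+\int_0^k\frac{\rho'(u)}{E_q(u)}\,du\Big]. \tag{11}$$

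Ratios $E_q(k)/E_q(u)$ with $k,u>0$ make sense also at $q=0$. They satisfy

$$1\le\Big|\frac{E_q(k)}{E_q(u)}\Big|\le\Big(\frac ku\Big)^{4/\kappa}\ \ (u\le k),\qquad \Big|\frac{E_q(k)}{E_q(1)}\Big|\asymp s(1/k)\ \ (k\ge1). \tag{12}$$

The first bound follows from $\operatorname{Re}\psi\ge\kappa k^2/2$. The second holds uniformly for bounded $q$ and is proved in Appendix A.1. It shows that $F_q$ is integrable exactly when $I_0<\infty$.

Taking $\rho=1$, so that the right side of Eq. (9) is $i/z$, we obtain our main test function:

$$V_q(z)=\operatorname{Re}\int_0^\infty e^{ikz}F_q(k)\,dk,\qquad (q-A)V_q=\frac y{|z|^2}. \tag{13}$$

By Eq. (2), the source term on the right has a time integral of at most $y/2$.

### 3.2. The law of the swallowing time

Let $I_0<\infty$. Then $V_q$ is bounded and continuous on $\overline H$, with bounded derivatives on $\{y\ge\epsilon\}$. Apply Dynkin's formula until $Y_t=\epsilon$ and let $\epsilon\to0$. For $z\in H$, property (a) gives

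$$V_q(z)=V_q(0)\,\langle e^{-q\tau(z)}\rangle+\Big\langle\int_0^\tau e^{-qt}\frac{Y_t\,dt}{|h_t|^2}\Big\rangle. \tag{14}$$

The last term lies in $[0,y/2]$. If $V_q(0)\le0$, the bounded harmonic function $V_q$ would be nonpositive on the axis, and hence in $H$. But $yV_q(iy)\to1/q$ as $y\to\infty$. Therefore $V_q(0)>0$, and $\langle e^{-q\tau(z)}\rangle\to V_q(x)/V_q(0)$ as $z\to x$ from within $H$.

We now identify this limit. Before $\tau(x)$, we have $h_t(z)\to h_t(x)$ locally uniformly in $t$. Hence $\liminf\tau(z)\ge\tau(x)$, which gives $V_q(x)/V_q(0)\le\langle e^{-q\tau(x)}\rangle$.

For the reverse inequality, apply the Markov property to $h(z)$ at the time $T_\epsilon$ of the trajectory $h(x)$, and let $z\to x$. Fatou's lemma gives

$$V_q(x)\ge\big\langle e^{-qT_\epsilon}V_q(h_{T_\epsilon}(x));\,T_\epsilon<\tau(x)\big\rangle.$$

The right side tends to $V_q(0)\langle e^{-q\tau(x)}\rangle$ as $\epsilon\to0$. We have proved that, for real $x$ and $q>0$,

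$$\boxed{\ \langle e^{-q\tau(x)}\rangle=\frac{\operatorname{Re}\int_0^\infty e^{ikx}F_q(k)\,dk}{\operatorname{Re}\int_0^\infty F_q(k)\,dk}\ } \tag{15}$$

Equations (14) and (15) show that $p(z)\to1$ as $z\to0$. Steering then gives $p>0$ everywhere, and Lévy's zero-one law gives $\tilde p=p$ on the axis.

### 3.3. Absence of swallowing

Let $I_0=\infty$. The case $\kappa<4$ is treated in Appendix A.3, so we take $\kappa=4$. Jumps longer than one are finite in number on bounded time intervals and never land on zero. By the Markov property we may therefore remove them, which does not change $I_0$.

Now $|\psi'|\le C(1+k)$, so $|F_q'|\le C|F_q|/k$ for $k\ge1$. By Appendix A.1, the function $\ell(k)=k|F_q(k)|$ is slowly varying, and $\int_1^\infty\ell\,dk/k=\infty$.

An integration by parts shows that $V_q$ is continuous on $\overline H\setminus\{0\}$ and bounded away from the origin. For small $z$, split the integral at $K=1/|z|$. Use $|e^{ikz}-1|\le k|z|$ below $K$ and integrate by parts above $K$. Karamata's theorem [16, Section 1.5] gives

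$$V_q(z)=\operatorname{Re}\int_0^KF_q\,dk+O(\ell(K)),\qquad \ell(K)=o\Big(\int_1^K|F_q|\,dk\Big).$$

The phase of $E_q$ is at most $\int_0^\infty2k|\operatorname{Im}\psi|\,|q+\psi|^{-2}dk$. By Appendix A.1 and dominated convergence, this is less than one for large $q$. Fix such a $q$. Then $\operatorname{Re}F_q\ge|F_q|/4$ for large $k$, so $V_q(z)\to+\infty$ as $z\to0$.

Choose $C$ with $V_q+C\ge0$. By Eq. (13), $e^{-qt}(V_q(h_t)+C)$ is a nonnegative supermartingale for $z\in H$. It cannot diverge at a finite time, so $p(z)=0$.

For real $x$, stop this supermartingale at the time $T_\epsilon$ of $h(x)$ and let $z\to x$ as before. We get

$$V_q(x)+C\ge\langle e^{-q\tau(x)}\rangle\inf_{|w|\le\epsilon}\big(V_q(w)+C\big),$$

and $\epsilon\to0$ gives $p(x)=0$.

### 3.4. Bushes at $\kappa=4$

Take $\kappa=4$, $b=0$ and

$$\nu(dv)=\frac\mu2\,\frac{dv}{|v|^3\log^2(1/|v|)},\qquad |v|<1/e. \tag{16}$$

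For small $r$ we have $\kappa(r)=4+\mu/\log(1/r)$, so $s(r)\asymp r^{-1}(\log1/r)^{-\mu/4}$. Swallowing therefore occurs exactly when $\mu>4$. We claim that whenever a real point $x$ is swallowed, a half disc around it is swallowed at the same time.

Write $h=h_t(x)$ and $\Theta_t=\int_0^th^{-2}du$. At $\kappa=4$ we have $A_B\log|x|=0$. The jumps contribute to $\log|h|$ the drift $\int[\log|1-v/h|+v/h]\nu(dv)$ and the variance rate $\int\log^2|1-v/h|\,\nu(dv)$. Substituting $v=hw$ and using dominated convergence shows that both are $o(h^{-2})$ as $h\to0$.

Thus $\log|h|=M_t+o(\Theta_t)+O(1)$ as $t\uparrow\tau$, where the local martingale $M$ has predictable variance $O(1+\Theta_t)$. Since $\log|h|\to-\infty$, we must have $\Theta_t\to\infty$. The strong law for martingales then gives $\log|h|=o(\Theta_t)$. In particular,

$$\Gamma=\sup_{t<\tau(x)}\frac{e^{-\Theta_t}}{|h_t(x)|}<\infty.$$

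The difference $D_t=h_t(z)-h_t(x)$ is continuous in $t$. As long as $|D|<|h|$,

$$\partial_t\log|D|=-\frac2{h^2}\operatorname{Re}\frac1{1+D/h}\le-\frac1{h^2}.$$

If $|z-x|\le1/(2\Gamma)$, it follows that $|D_t|\le|z-x|e^{-\Theta_t}\le|h_t(x)|/2$ for all $t<\tau(x)$. Hence $\tau(z)=\tau(x)$, as claimed.

Conjecture 1(i) of [4] asserts that, for any Lévy forcing with $\kappa\le4$, any two points of $K_t\cup\mathbb R$ are joined within it by a unique simple path. A hull containing a half disc violates this, so **the conjecture is false at $\kappa=4$**.

## 4. Analysis of large-distance behavior

### 4.1. Bushes

Appendix A.2 proves the following estimate. If $\xi$ is recurrent and $I_\infty=\infty$, there is a $\delta>0$ such that, as $q\downarrow0$,

$$N_q=\operatorname{Re}\int_0^\delta F_q\,dk\to\infty,\qquad |E_q(\delta)|+\int_0^\delta k|F_q|\,dk=o(N_q). \tag{17}$$

Let $I_0<\infty$ and let $\xi$ be recurrent. By Eq. (12), $\int_\delta^\infty|F_q|\,dk\le C|E_q(\delta)|$. Hence $V_q(z)=N_q(1+o(1))$ for every $z$, and Eqs. (14) and (15) give $p=1$ everywhere.

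Now let $\xi$ be transient. We have

$$\frac{k^2}{|q+\psi|^2}=\frac{k^2R_q}{q+\operatorname{Re}\psi}\le\frac2\kappa R_q. \tag{18}$$

By Eq. (5) and Fatou's lemma, $k/|\psi|$ is square integrable on $(0,1)$. Since $|q+\psi|\ge|\psi|$, the function $E_0$ exists, $E_q\to E_0$ locally uniformly, and

$$\frac{|E_q^{\pm1}-1|}{|q+\psi|}\le C\,\frac k{|\psi(k)|}\cdot\frac1k\int_0^k\frac{u\,du}{|\psi(u)|},\qquad k\le1. \tag{19}$$

The right side is integrable by the Cauchy–Schwarz and Hardy inequalities.

The function $\pi^{-1}\operatorname{Re}\int_0^\infty e^{ikx}(q+\psi)^{-1}dk$ is the density of $\int_0^\infty e^{-qt}P(\xi(t)\in dx)\,dt$. As $q\downarrow0$, it increases to the Green function $G(x)$ of the forcing. Inserting $1=e^{-k^2}+(1-e^{-k^2})$ writes $G$ as a Gaussian average of the mean occupation measure plus the Fourier transform of an integrable function. So $G$ is bounded, and it vanishes at infinity in the directions given by the renewal theorem.

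For $I_0<\infty$, dominated convergence in Eq. (15) now gives

$$p(x)=\frac{V_0(x)}{V_0(0)},\qquad V_0(x)=\pi G(x)+\operatorname{Re}\int_0^\infty e^{ikx}\,\frac{E_0(k)-1}{\psi(k)}\,dk. \tag{20}$$

Here $V_0(0)>0$. Otherwise $V_q\to0$ boundedly on the axis, whereas its Fourier transform tends to a multiple of $E_0/\psi\ne0$ for $k>0$. In $H$, Eq. (14) bounds $p$ by the Poisson integral of $V_0/V_0(0)$.

The last term of $V_0$ vanishes at infinity by the Riemann–Lebesgue lemma. Thus, at bounded height, $p\to0$ far to the left if $m>0$, and on both sides if there is no finite mean. The case $m<0$ is the mirror image. Steering gives $p<1$ everywhere, with one exception.

Call the forcing *trapping* if it has a finite mean $m\ne0$ and no jumps of the sign of $m$. Brownian motion with drift is an example. Say $m>0$. A positive trajectory then stays positive, and by the law of large numbers it cannot remain above $4/m$ forever. Hence $\tilde p(x)=1$ for $x>0$. A trajectory that stays negative forever satisfies $h_t\le x-\xi(t)\to-\infty$.

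### 4.2. Trees

Let $I_0=\infty$, so that no point is swallowed. We need test functions that are smooth on the axis. For a real Schwartz function $g$, write $g(x)=\operatorname{Re}\int_0^\infty e^{ikx}\rho(k)\,dk$, where $\rho=\pi^{-1}\int e^{-ikx}g\,dx$. Put

$$F(k)=-F_q(k)\int_k^\infty\frac{\rho'(u)}{E_q(u)}\,du,\qquad c_q=-\int_0^\infty\frac{\rho'(u)}{E_q(u)}\,du. \tag{21}$$

This is Eq. (11) with $\rho$ shifted by the constant $c_q-\rho(0)$. By Eq. (12), $F$ decreases rapidly, so $V=\operatorname{Re}\int_0^\infty e^{ikx}F\,dk$ is smooth with bounded derivatives. The shift adds $i(c_q-\rho(0))/z$ to the right side of Eq. (9). Hence

$$(q-A)V=g\quad\text{on }\mathbb R\setminus\{0\},\qquad\text{provided $c_q$ is real.} \tag{22}$$

We distinguish four cases.

**Recurrent forcing with $I_\infty=\infty$.** Take $\delta$ from Eq. (17) and an integer $n\ge2+4/\kappa$. Consider $g=\phi^{(n)}$, with $\phi$ real, smooth and compactly supported. Then $\rho'=O(k^{n-1})$, and by Eq. (12) the number $E_q(\delta)c_q$ has a limit $d(\phi)$ as $q\downarrow0$.

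The real-linear map $d$ is onto $\mathbb C$. If it were not, $\operatorname{Re}(e^{i\theta}d)$ would vanish for some $\theta$, and by continuity it would vanish for all real Schwartz functions $\phi$. These produce every complex $\rho\in C_c^\infty(0,\infty)$. Replacing $\rho$ by $i\rho$, we would get $\int\rho'(u)E_0(\delta)/E_0(u)\,du=0$ for all such $\rho$. This is impossible, because the ratio is not constant.

Fix $\phi_1,\phi_2$, supported in some $[-M,M]$, with $d(\phi_1)$ and $d(\phi_2)$ independent over $\mathbb R$. For small $q$, a real combination of them with coefficients $O(|E_q(\delta)|)$ has $c_q=1$. By Eq. (12), this combination satisfies

$$|F-F_q|\le C|E_q(\delta)|\ \ (k\le\delta),\qquad |F|\le C|E_q(\delta)|\,k^{-2}\ \ (k>\delta).$$

Equation (17) gives $V/N_q\to1$ uniformly on bounded sets. Let $T$ be the entrance time into $[-M,M]$. Dynkin's formula reads $V(x)=\langle e^{-qT}V(h_T);T<\infty\rangle$, and $q\downarrow0$ gives $P(T<\infty)=1$. So the trajectory returns at arbitrarily late times, and $\tilde p=1$.

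**Recurrent forcing with $I_\infty<\infty$.** Here $m=0$ and $\sigma^2\le4$. Use the function $F$ of Eq. (21) with $q=0$ and $\rho=e^{-k^2}$, so that $g$ is a positive Gaussian. Only ratios of $E_0$ enter. By Appendix A.1, $|E_0(k)/E_0(1)|\asymp s(1/k)$ also for $k\le1$, and therefore

$$\int_0^1|F|\,dk\le CI_\infty+C\int_0^1\frac{u}{s(1/u)}\int_{1/u}^\infty s(r)\,dr\,du.$$

The function $s$ is regularly varying and integrable at infinity. By Karamata's theorem, the integrand in $u$ is $u^{o(1)}$, so $F$ is integrable.

Moreover $\psi F\to0$ as $k\to0$, by dominated convergence, since $s(\infty)=0$. The bracket in Eq. (9) is therefore $\rho-1$, and $-AV=g$ on the axis. Thus $\langle\int_0^\infty g(h_t)\,dt\rangle\le2\sup|V|$. The time spent in any bounded set is finite, so $\tilde p=0$ by the remark after (c).

**Transient forcing with no finite mean.** Take $\rho=e^{-k^2-ika}$, so that $g$ is a Gaussian centered at $a$. An integration by parts gives $\operatorname{Im}c_q=-2w_q'(a)$, where

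$$w_q(a)=\operatorname{Re}\int_0^\infty\frac{e^{-k^2-ika}}{(q+\psi)E_q}\,dk.$$

Write $1/E_q=1+(1/E_q-1)$. As in Section 4.1, Eq. (19) and the renewal theorem show that $w_q$ has a limit $w_0$ that vanishes at $\pm\infty$. Since $k/|\psi|$ is integrable near zero, $w_q'\to w_0'$ uniformly. The limit $w_0'$ is not identically zero, by uniqueness of Fourier transforms, so it takes both signs.

For small $q$ we can therefore choose $a$ in a fixed bounded interval so that $c_q$ is real. Then Eq. (22) gives $V(x)=\langle\int_0^\infty e^{-qt}g(h_t)\,dt\rangle$.

By Eq. (19), $F-c_q(q+\psi)^{-1}1_{k\le1}$ has bounded $L^1$ norm as $q\downarrow0$. Also $c_q$ is bounded, and

$$\Big|\operatorname{Re}\int_0^1\frac{e^{ikx}\,dk}{q+\psi}\Big|\le\int_0^1R_q\,dk+|x|\int_0^1\frac{k\,dk}{|\psi|}.$$

So $V(x)$ stays bounded. Again the time spent in bounded sets is finite, and $\tilde p=0$.

**Finite mean $m\ne0$, not trapping.** Say $m>0$. By the law of large numbers and steering, the probability that $h_t\to-\infty$ is bounded below on $S_\eta=(-\infty,-\eta]\cup[\eta,1/\eta]$, for each $\eta>0$. A trajectory that does not tend to $-\infty$ must therefore leave every $S_\eta$ for good, by Lévy's zero-one law.

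It cannot remain above $4/m$, so it returns to $[-1,1]$ at arbitrarily late times. After each return, with probability bounded below, $\xi$ stays bounded for a unit time and makes a jump longer than some fixed length. By (c), the trajectory then visits a fixed $S_\eta$ just before or just after that jump. This is a contradiction. Hence $h_t\to-\infty$ and $\tilde p=0$.

### 4.3. Phases of SLE

We have obtained the following classification, valid for every Lévy forcing with $\kappa>0$. The names are those of [3]. Statements about $p$ hold on $\overline H\setminus\{0\}$, and those about $\tilde p$ hold on $\mathbb R\setminus\{0\}$.

- **Isolated trees.** $I_0=\infty$, and either $\xi$ is transient or $I_\infty<\infty$. Then $p=0$ and $\tilde p=0$.
- **A forest of trees.** $I_0=\infty$, $\xi$ is recurrent and $I_\infty=\infty$. Then $p=0$ and $\tilde p=1$.
- **A forest of bushes.** $I_0<\infty$ and $\xi$ is recurrent. Then $p=\tilde p=1$.
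- **Isolated bushes.** $I_0<\infty$ and $\xi$ is transient. Then $0<p<1$. On the axis $\tilde p=p$, and this function is given by Eq. (20).

The only exceptions concern real points under a trapping forcing. If $mx>0$, then $\tilde p(x)=1$, and also $p(x)=1$ when $I_0<\infty$. If $mx<0$ and $I_0=\infty$, then $\tilde p(x)$ is the probability that $h$ ever changes sign.

For the forcing of [3], $\kappa(r)-\kappa$ is proportional to $r^{2-\alpha}$. So $I_0<\infty$ exactly when $\kappa>4$, while $I_\infty=\infty$ always, and recurrence means $\alpha\ge1$. This recovers the diagram of [3], including the range $\kappa\le2$ that its derivation did not cover.

A centered forcing with bounded jumps and $\kappa<4$ is always recurrent. It nevertheless produces a forest only when $\sigma^2\ge4$. This transition is absent from the stable family, where $\sigma^2=\infty$.

### 4.4. How the forest of bushes fills the half plane

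Consider the forcing of [3], $\psi=\kappa k^2/2+c|k|^\alpha$, with $\kappa>4$ and $1\le\alpha<2$. As $q\downarrow0$, the difference $V_q(0)-V_q(x)$ tends to

$$f(x)=\int_0^\infty\frac{1-\cos kx}{ck^\alpha}\Big(1+\frac{\kappa}{2c}k^{2-\alpha}\Big)^{\frac4{(2-\alpha)\kappa}-1}dk,$$

which is the zero mode of [3]. Since $1\le E_q\le E_0$ and $E_0(0)=1$, we also have $V_q(0)\sim\int_0^1(q+ck^\alpha)^{-1}dk$. Equation (15) and Karamata's Tauberian theorem [16, Section 1.7] give, as $t\to\infty$,

$$P(\tau(x)>t)\sim\begin{cases}\dfrac{\alpha c^{1/\alpha}\sin(\pi/\alpha)}{\pi\,\Gamma(1/\alpha)}\,f(x)\,t^{1/\alpha-1},&1<\alpha<2,\\[2ex] \dfrac{c\,f(x)}{\log t},&\alpha=1.\end{cases} \tag{23}$$

The statement $p=1$ leaves room for random exceptional points that are never swallowed. We now exclude them. Suppose that

$$\kappa>4,\qquad \xi\text{ is recurrent},\qquad \int_0^1\frac{k\,dk}{|\psi(k)|}<\infty. \tag{24}$$

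These conditions hold for the stable forcing just considered. We claim that **every bounded subset of $\overline H$ lies in $K_t$ for some finite $t$**.

Fix $R>0$. Let $B_\eta$ be the set of $z\in H$ with $|z|<3R$ such that $|h_t(z)|\ge1$ and $Y_t(z)\le\eta$ at some time $t<\tau(z)$. Write $|B_\eta|$ for its area. Appendix A.4 shows that $\langle|B_\eta|\rangle\le C\eta^{\epsilon}$ for some $\epsilon>0$, so

$$\int_0^{4R}|B_\eta|^{1/2}\,\frac{d\eta}\eta<\infty. \tag{25}$$

Since $p=1$, the unswallowed area $a_t$ of the half disc $|z|<3R$ tends to zero.

Conditions (24) imply that $\nu$ has unbounded support, for otherwise $\psi=O(k^2)$. So jumps longer than four occur at arbitrarily late times. Suppose that some $z_*\in H$ with $|z_*|<R$ is still unswallowed at such a jump. Then $|h_t(z_*)|\ge2$ at a time $t$ equal to, or just before, the time of the jump.

Let $\varphi=h_t^{-1}$, and follow the vertical ray $w=\operatorname{Re}h_t(z_*)+i\eta$ upward from $h_t(z_*)$ until $|\varphi(w)|=2R$. The image curve has length at least $R$. Along it, $\eta\le\operatorname{Im}\varphi(w)\le2R$.

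By Koebe's one-quarter theorem, $\varphi$ maps the disc of radius $\eta/2$ about $w$ onto a set containing the disc of radius $\eta|\varphi'(w)|/8$ about $\varphi(w)$. Points of the latter disc are unswallowed and have $|h_t|\ge|w|/2\ge1$ and $Y_t\le2\eta$. Once $a_t<\pi R^2$, its radius is less than $R$, so it lies in $B_{2\eta}$ and has area at most $a_t$. Therefore

$$R\le\int|\varphi'(w)|\,d\eta\le\frac8{\sqrt\pi}\int_0^{2R}\min(a_t,|B_{2\eta}|)^{1/2}\,\frac{d\eta}\eta.$$

The right side does not depend on $z_*$, and by Eq. (25) it tends to zero as $t\to\infty$. So no such $z_*$ exists at late jumps. Since $K_t$ is closed, the claim follows. In particular $\bigcup_tK_t=\overline H$, as Guan and Winkel expected.

## Discussion and conclusions

The phases of Lévy-driven SLE depend on the forcing through its recurrence and the running diffusion constant $\kappa(r)$. The behavior of $\kappa(r)$ at small $r$ separates trees from bushes. Its behavior at large $r$, together with recurrence, separates isolated growth from a forest. Small jumps vanish under Brownian rescaling, but at $\kappa=4$ a logarithmically slow vanishing is enough to change the topology of the hull.

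Several questions remain open. Our arguments need $\kappa>0$, so they do not extend the results of [4] on pure jump forcing. We have proved exhaustion of the half plane only under conditions (24). Finally, $I_0=\infty$ is the natural replacement for $\kappa\le4$ in the tree conjecture, but we have shown only that it prevents the swallowing of each fixed point.

## Appendix

### Fourier transform

**A.1. Comparison of $E_q$ with $s$.** Put $\varepsilon(k)=\psi(k)-k^2\kappa(1/k)/2$ and $e(w)=1-e^{-iw}-iw-\tfrac12w^21_{|w|\le1}$. Since $|e(w)|\le C\min(|w|^3,|w|)$, we have

$$\int_0^\infty|e(kv)|\,k^{-3}\,dk\le Cv^2.$$

For $k\ge1$, we have $\varepsilon(k)=\int_{|v|\le1}e(kv)\,\nu(dv)+O(k)$. Hence $\int_1^\infty|\varepsilon|k^{-3}dk<\infty$. If $m=0$ and $\sigma^2<\infty$, then $\varepsilon(k)=\int e(kv)\,\nu(dv)$ for all $k>0$, and $\int_0^1|\varepsilon|k^{-3}dk$ is finite as well. Note that $\operatorname{Im}\varepsilon=\operatorname{Im}\psi$. Now

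$$\Big|\frac{2k}{q+\psi}-\frac4{k\,\kappa(1/k)}\Big|\le C\,\frac{q+|\varepsilon(k)|}{k^3},\qquad \int_1^k\frac{4\,du}{u\,\kappa(1/u)}=\log s(1/k).$$

This proves the second bound in Eq. (12), and shows that $E_q(k)/s(1/k)$ has a finite nonzero limit as $k\to\infty$. For $m=0$, $\sigma^2<\infty$ and $q=0$, the bound extends to $k\le1$.

**A.2. Proof of Eq. (17).** Let $J_q=\int_0^\delta R_q|E_q|\,dk$. By Eq. (18) and the Cauchy–Schwarz inequality,

$$\int_0^\delta k|F_q|\,dk\le C\big(|E_q(\delta)|\,J_q\big)^{1/2}.$$

Since $|E_q(\delta)|\ge1$, it suffices to show that $N_q\ge J_q/2$ and that $j_q=J_q/|E_q(\delta)|\to\infty$.

Suppose first that $\sigma^2<\infty$. Then $m=0$ and $\psi\sim\sigma^2k^2/2$ at zero. The phase of $E_q$ on $(0,\delta)$ is at most $C\int_0^\delta|\varepsilon|k^{-3}dk$. For small $\delta$, the phase of $F_q$ is thus at most $\pi/3$, uniformly in $q$, which gives $N_q\ge J_q/2$. By Fatou's lemma and A.1,

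$$\liminf_{q\downarrow0} j_q\ge c\int_0^\delta k^{-2}s(1/k)\,dk=\infty.$$

Suppose next that $\sigma^2=\infty$. We control the phase by Hardy's inequality instead. Since $\operatorname{Re}\psi/k^2\to\infty$ at zero, choose $\delta$ with $\operatorname{Re}\psi\ge8k^2$ on $(0,\delta)$. Let $\beta=\operatorname{Im}\sqrt{E_q}$, using the continuous branch that starts at one. Then $\beta(0)=0$ and

$$\beta'^2\le\frac{k^2|E_q|}{|q+\psi|^2}\le\frac18R_q|E_q|.$$

We have $F_q=E_q'/2k$, $\operatorname{Re}E_q=|E_q|-2\beta^2$ and $|E_q|'=2kR_q|E_q|$. Therefore

$$\operatorname{Re}F_q=R_q|E_q|-\frac{2\beta\beta'}k.$$

Hardy's inequality in $L^2(0,\delta)$ states that $\|\beta/k\|\le2\|\beta'\|$. It bounds the integral of the last term by $4\|\beta'\|^2\le J_q/2$, so $N_q\ge J_q/2$.

Finally, put $e_q(k)=|E_q(k)/E_q(\delta)|$. Since $2kR_q\le1/(4k)$, we have $e_q(k)\ge(k/\delta)^{1/4}$. Also

$$e_q(k)-e_q(0)=\int_0^k2uR_qe_q\,du\le2kj_q.$$

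Suppose $j_q$ stays bounded along a sequence $q\to0$. Choosing $k$ small then bounds $e_q(0)$ below along that sequence. So $\int_0^\delta R_q\,dk\le j_q/e_q(0)$ stays bounded, contrary to Eq. (5).

### Direct approach

Call a jump *large* if it exceeds $|z|/2$, where $z$ is the position just before it. For small $z$, removing the large jumps changes the drift $b$ to $b_z=b-\int_{|z|/2<|v|\le1}v\,\nu(dv)$. By dominated convergence, as $z\to0$,

$$|z|\,b_z\to0,\qquad\int_{|v|\le|z|/2}v^2\nu(dv)\to0. \tag{A1}$$

**A.3. No swallowing for $\kappa<4$.** Let $a=2-\kappa/2>0$, write $z=re^{i\theta}$, and put

$$W=\log r+\frac{2a}\kappa\Big(\theta-\frac\pi2\Big)^2.$$

From $A_B\log z=a/z^2$ and $\partial_x\theta=-\sin\theta/r$ we get, for $0\le\theta\le\pi$,

$$r^2A_BW=a\cos2\theta+2a\sin^2\theta+\frac{4a^2}\kappa\Big(\frac\pi2-\theta\Big)\sin2\theta\ge a.$$

Let $A'$ be the generator with the large jumps removed. Let $\chi$ satisfy $\chi'>0$ and $|\chi''|\le\lambda\chi'$, where $\lambda$ is small and fixed. A jump that is not large changes $W$ by a bounded amount, and hence $\chi'(W)$ by a bounded factor. Taylor's formula and Eq. (A1) give a $\delta_0$, independent of $\chi$, such that

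$$A'\chi(W)\ge\frac a2\,\frac{\chi'(W)}{r^2},\qquad r<\delta_0. \tag{A2}$$

Start from $0<|z|<\delta\le\delta_0$. Let $T$ be the first time at which a large jump occurs or $|h|\ge\delta$. Up to $T$, with a final large jump suppressed, the process has generator $A'$.

The choice $\chi(w)=-e^{-\lambda w}$ makes $e^{-\lambda W}$ a positive supermartingale, so $h$ cannot reach zero before $T$. The choice $\chi'(w)=1/\cosh\lambda(w-\log r_0)$ gives a bounded $\chi$. By Dynkin's formula, the mean time spent in $r_0/2<|h|\le r_0$ before $T$ is then at most $Cr_0^2$.

Summing over dyadic $r_0$, the mean time spent in $|h|\le r$ before $T$ is at most $Cr^2$, with $C$ independent of $\delta$. So $T$ is finite, and the probability that it is the time of a large jump equals

$$\Big\langle\int_0^T\nu\big(|v|>|h_t|/2\big)\,dt\Big\rangle\le C\int\min(4v^2,\delta^2)\,\nu(dv).$$

For small $\delta$ this is at most $1/2$.

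Let $\Omega$ be the event that $\tau<\infty$ and $|h|<\delta$ throughout. We have shown that $P(\Omega)\le1/2$ for every starting point. On $\Omega$, the conditional probability of $\Omega$ at time $T_\epsilon$ tends to one, by (a) and Lévy's zero-one law. Hence $P(\Omega)=0$. By (a), any swallowed trajectory realizes $\Omega$ from some rational time on, so $p=0$.

**A.4. The area of $B_\eta$.** Assume (24), so that $E_0$ exists. Take $q=0$ and $\rho=1-e^{-k}$ in Eq. (11). The resulting $F$ is $O(k/|\psi|)$ near zero and $O(|F_0|)$ at infinity, so it is integrable. Its transform $V=\operatorname{Re}\int_0^\infty e^{ikz}F\,dk$ is bounded, and

$$AV=\frac{y+1}{|z+i|^2}-\frac y{|z|^2}.$$

By Dynkin's formula and Eq. (2), $Z=\int_0^\tau|h_t+i|^{-2}dt$ has mean at most $2\sup|V|+y/2$. The height decreases, so this bound is uniform along trajectories with $y\le3R$. The Markov property then gives $\langle Z^n\rangle\le n!\,C^n$ (Khasminskii's lemma), so $Z$ has a uniform exponential tail.

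Next let $\gamma=1-4/\kappa$ and $0<\theta_0<(1-\gamma)\pi/2$. The functions

$$V_\pm=\operatorname{Re}\big[e^{\pm i\theta_0}(-iz)^\gamma\big]$$

are positive on $\overline H\setminus\{0\}$ and are annihilated by $A_B$. Their $x$-derivatives never vanish together. By homogeneity, $U_0=\sqrt{V_+}+\sqrt{V_-}\asymp|z|^{\gamma/2}$ satisfies

$$A_BU_0=-\frac\kappa8\sum_\pm\frac{(\partial_xV_\pm)^2}{V_\pm^{3/2}}\le-c\,\frac{U_0}{|z|^2}.$$

Let $U$ be smooth on $\overline H\setminus\{0\}$, with $0<U\le1$, equal to $U_0$ near zero and to one for $|z|\ge1$. Then $A_LU=o(|z|^{\gamma/2-2})$ as $z\to0$. For the jumps that are not large, this follows from Eq. (A1). The large jumps contribute at most $C\int_{|v|>|z|/2}\min(|v|,1)^{\gamma/2}\nu(dv)$, which has the same order by dominated convergence.

Also, $AU$ is bounded on compact sets away from zero, and $AU\le0$ for $|z|>1$. Altogether, in $H$,

$$\frac{AU}U\le-\frac c{|z|^2}+\frac C{|z+i|^2}.$$

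By Eq. (2), the process

$$M_t=U(h_t)\Big(\frac y{Y_t}\Big)^{c/2}\exp\Big(-C\int_0^t\frac{du}{|h_u+i|^2}\Big)$$

is therefore a positive supermartingale on $[0,\tau)$, with $M_0\le1$. If $z\in B_\eta$, then either $\sup_tM_t$ or $e^{CZ}$ is at least $(y/\eta)^{c/4}$. The maximal inequality and the exponential tail of $Z$ give $P(z\in B_\eta)\le C(\eta/y)^\epsilon$ for some $\epsilon\in(0,1)$. Integrating over the half disc $|z|<3R$ yields $\langle|B_\eta|\rangle\le C\eta^\epsilon$.
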